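\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\form}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}^{(k)}_t}

\begin{document}

\title{A direct proof of the Gamma law for the stochastic Airy
eigenvalues under a moving boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonzalez and Holcomb showed that the Dirichlet eigenvalues of the stochastic
Airy operator on $[t,\infty)$ are differentiable in $t$, that their derivatives
at a fixed time are independent Gamma variables, and that subtracting $t$ makes
them stationary. We give a short proof of this theorem which uses no random
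matrices. The derivatives are the spectral weights of the operator. A classical
change of potential shifts one weight and fixes the others, and the Gamma
density is read off from the Girsanov density of this change.
\end{abstract}

\section{Introduction}

The $\beta$-Hermite ensembles extend the eigenvalue laws of the Gaussian
orthogonal, unitary and symplectic ensembles to all $\beta>0$. Dumitriu and
Edelman \cite{DE} realized them as spectra of random tridiagonal matrices.
Confirming a prediction of Edelman and Sutton \cite{ES}, Ram\'irez, Rider and
Vir\'ag \cite{RRV} proved that the rescaled edge of the spectrum converges to
the spectrum of the stochastic Airy operator
\[
\mathcal H_\beta=-\frac{d^2}{dx^2}+x+\sigma b'(x),
\qquad \sigma=\frac{2}{\sqrt\beta}.
\]
Here $b$ is a standard Brownian motion, which we take to be two-sided.

The operator is defined path by path. For a continuous function $q$, the
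expression $-y''+q'y$ is given the meaning
\[
H_qy=-(y'-qy)'-qy',\qquad\text{for } y \text{ such that } y,\ y'-qy\in C^1 .
\]
Then $\mathcal H_\beta=H_q$ with $q(x)=x^2/2+\sigma b(x)$. Let $L^*[t,\infty)$
be the space of locally absolutely continuous functions which vanish on
$(-\infty,t]$ and satisfy
\[
\|f\|_*^2=\int \big((f')^2+(1+|x|)f^2\big)\,dx<\infty .
\]
An eigenfunction on $[t,\infty)$ with eigenvalue $\lambda$ is a nonzero
$f\in L^*[t,\infty)$ with $H_qf=\lambda f$ on $[t,\infty)$. Integrating this
equation once gives the definition used in \cite{RRV,GH}.

We quote one fact about $\mathcal H_\beta$, the bound on which its construction
rests. It is proved in \cite{RRV} for $t=0$, and other values of $t$ follow by
translation.

\begin{theorem}[{\cite[Section 2]{RRV}}]\label{thm:form}
Fix $t$. Almost surely the quadratic form
$\form(f)=\int((f')^2-2qff')\,dx$ extends continuously from compactly supported
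functions to all of $L^*[t,\infty)$, and there is a random $C\in(0,\infty)$
with
\[
C^{-1}\|f\|_*^2-C\|f\|_2^2\le \form(f)\le C\|f\|_*^2,
\qquad f\in L^*[t,\infty).
\]
\end{theorem}

As recalled in Section \ref{sec:eig}, it follows that almost surely, for every
$t$, the eigenvalues on $[t,\infty)$ form a sequence
$\Lambda_1(t)<\Lambda_2(t)<\cdots$. Let $f_{j,t}$ be the corresponding
eigenfunctions, normalized in $L^2$. Our purpose is to give a new proof of the
main theorem of Gonzalez and Holcomb \cite[Theorem 2]{GH}, in the following
form.

\begin{theorem}\label{thm:main}
Let $\beta>0$ and $k\ge1$, and put $\G=(\Lambda_1(t),\dots,\Lambda_k(t))$.
\begin{enumerate}
\item[(a)] The process $\G-t$ is stationary.
\item[(b)] Almost surely $t\mapsto\G$ is continuously differentiable on $\rr$,
and $\Lambda_j'(t)=f_{j,t}'(t)^2$.
\item[(c)] For each fixed $t$, the derivatives
$\Lambda_1'(t),\dots,\Lambda_k'(t)$ are independent Gamma variables with shape
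$\beta/2$ and scale $2/\beta$. Their vector is independent of $\G$.
\end{enumerate}
\end{theorem}

The main difficulty is part (c). In \cite{GH} it is deduced from the tridiagonal
model. That argument needs the Dirichlet law of the spectral weights of the
matrix \cite{DE}, the convergence of its eigenvectors at the edge \cite{RRV},
and a further estimate on the discrete eigenvectors to carry boundary
derivatives through the limit. Painchaud and Paquette \cite[Appendix D]{PP} also
obtain the Gamma law from the matrix model, together with the independence from
the eigenvalues. In their introduction they ask for a direct proof of this
independence.

The proof below stays with the differential equation. On a finite interval there
is an explicit change of $q$ which adds a constant to one weight $f_j'(0)^2$ and
fixes the eigenvalues and all other weights. It involves the $j$th eigenvalue,
so it is not adapted to $b$. We therefore fix a number $\lambda$ and end the
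interval at the $j$th zero of the solution with energy $\lambda$. Now $\lambda$
is the $j$th eigenvalue, the endpoint is a stopping time, and the change of $q$
is adapted. One application of It\^o's product rule computes its Girsanov
density, and integrating over $\lambda$ gives the law of the weight.

Several ingredients are classical. The change of potential is the
Gelfand--Levitan, or double commutation, transformation \cite{GL,GT}. The
endpoint derivatives in Lemma \ref{lem:endpoint} are standard in
Sturm--Liouville theory \cite{KZ}, and $\mathcal H_\beta$ was treated as a
Sturm--Liouville operator in \cite{Minami}. We prove the formulas we need.
Girsanov transformations were applied to white noise spectra in \cite{CM}, and
trading a random eigenvalue for an integral over $\lambda$ is in the spirit of
spectral averaging \cite{Kotani}. An analogous path transformation for geometric
Brownian motion is studied in \cite{DMY}.

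The closest work in method is that of Zhang and Liu \cite[Section 3]{ZL} on
mixing for the KdV equation. They study how double commutation acts on pure
white noise. Using finite-dimensional approximation and Gaussian integration by
parts, they identify the divergence of its generator on a finite interval as a
boundary term. This is an infinitesimal counterpart of Lemma \ref{lem:density},
without the linear potential. Here the stopping time makes such approximations
unnecessary.

\begin{remark}
Besides Theorem \ref{thm:form} we use only textbook material: linear
differential equations, Sturm's oscillation theorem, the min-max principle,
It\^o's formula and Girsanov's theorem. The convergence of the tridiagonal
minors to $\G$ is a separate result \cite[Theorem 5]{GH}, which we neither use
nor reprove.
\end{remark}

Section \ref{sec:eig} proves stationarity and differentiability. Section
\ref{sec:shift} describes the change of potential, and Section \ref{sec:law}
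uses it to find the law of the derivatives.

\section{On the eigenvalues as functions of the boundary}\label{sec:eig}

We use three rules, each checked by expanding the definition of $H_q$. For
$h\in C^1$ and $g\in C^2$,
\begin{equation}\label{eq:rules}
H_{q+h}\,y=H_qy+h'y,\qquad H_q(gy)=gH_qy-2g'y'-g''y,
\end{equation}
and if $H_qy_1=\lambda_1y_1$ and $H_qy_2=\lambda_2y_2$, then
\begin{equation}\label{eq:wronskian}
(y_1y_2'-y_1'y_2)'=(\lambda_1-\lambda_2)y_1y_2 .
\end{equation}
With $z=y'-qy$, the equation $H_qy=\lambda y$ is the linear system $y'=qy+z$,
$z'=-(q^2+\lambda)y-qz$, whose coefficients are continuous. So it has a unique
solution
\[
\phi(x)=\phi(x;t,\lambda)\qquad\text{with}\qquad \phi(t)=0,\quad \phi'(t)=1 .
\]
This solution is $C^1$ in $(x,t,\lambda)$, and its zeros are simple.

We work on the event of probability one on which Theorem \ref{thm:form} holds
for all negative integers $t$, and hence, by inclusion of the spaces, for all
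real $t$. Let $t<\ell\le\infty$. The functions in $L^*[t,\infty)$ which vanish
outside $(t,\ell)$ form a closed subspace, compactly embedded in $L^2$, on which
$\form$ is closed and bounded below. The Dirichlet problem for $H_q$ on
$(t,\ell)$ therefore has discrete spectrum, given by
\begin{equation}\label{eq:minmax}
\Lambda_j(t,\ell)=\inf_{\dim B=j}\ \max_{f\in B,\ \|f\|_2=1}\form(f),
\end{equation}
where $B$ runs over linear subspaces of such functions. Every eigenfunction is a
multiple of $\phi$, so the eigenvalues are simple. With
$\phi=\phi(\cdot\,;t,\Lambda_j(t,\ell))$, put
\[
w_j(t,\ell)=\Big(\int_t^\ell\phi^2\,dx\Big)^{-1},
\qquad\text{and, for }\ell<\infty,\qquad
v_j(t,\ell)=w_j(t,\ell)\,\phi'(\ell)^2 .
\]
These positive numbers are the squared slopes of the normalized eigenfunction
$\sqrt{w_j}\,\phi$ at the two endpoints. We omit $\ell$ when $\ell=\infty$, so
that $w_j(t)=f_{j,t}'(t)^2$.

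For $\ell<\infty$ and any continuous $q$, the substitution $y=e^{\int q}g$ gives
the regular Sturm--Liouville equation $-(pg')'-q^2pg=\lambda pg$ with
$p=e^{2\int q}$. By Sturm's oscillation theorem \cite[Chapter 8]{CL}, its $j$th
Dirichlet eigenfunction has exactly $j-1$ interior zeros. In other words,
\begin{equation}\label{eq:sturm}
\Lambda_j(t,\ell)=\lambda\quad\Longleftrightarrow\quad
\ell\text{ is the $j$th zero of }\phi(\cdot\,;t,\lambda)\text{ in }(t,\infty).
\end{equation}

\begin{proposition}\label{prop:stationary}
The process $(\Lambda_j(t)-t)_{j\ge1}$, $t\in\rr$, is stationary.
\end{proposition}

\begin{proof}
Fix $s$ and let $b_s(x)=b(x+s)-b(s)$, again a two-sided Brownian motion. We have
$q(x+s)=x^2/2+\sigma b_s(x)+sx+q(s)$. By \eqref{eq:rules} the last two terms add
$s$ to the operator. Hence $\Lambda_j(t+s;b)-(t+s)=\Lambda_j(t;b_s)-t$ for all
$t$ and $j$ at once.
\end{proof}

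\begin{lemma}\label{lem:endpoint}
On $\{t<\ell<\infty\}$ the function $\Lambda_j$ is $C^1$, with
$\partial_t\Lambda_j=w_j$ and $\partial_\ell\Lambda_j=-v_j$.
\end{lemma}

\begin{proof}
Let $\lambda=\Lambda_j(t,\ell)$, so that $\phi(\ell)=0$. Integrate
\eqref{eq:wronskian} over $[t,\ell]$ for the pair $\phi(\cdot\,;t,\mu)$, $\phi$,
divide by $\mu-\lambda$ and let $\mu\to\lambda$. Then apply
\eqref{eq:wronskian} to the pair $\partial_t\phi$, $\phi$, noting that
$\partial_t\phi$ solves the same equation as $\phi$ and equals $-1$ at $x=t$.
The results are
\[
\partial_\lambda\phi(\ell)\,\phi'(\ell)=1/w_j,\qquad
\partial_t\phi(\ell)\,\phi'(\ell)=-1 .
\]
The implicit function theorem, applied to $\phi(\ell;t,\lambda)=0$, now gives a
local $C^1$ branch of eigenvalues with the stated derivatives. Since zeros of
$\phi$ are simple, the number of interior zeros is locally constant along the
branch. By \eqref{eq:sturm} the branch is $\Lambda_j$.
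\end{proof}

\begin{proposition}\label{prop:limit}
As $\ell\to\infty$, we have $\Lambda_j(t,\ell)\to\Lambda_j(t)$ and
$w_j(t,\ell)\to w_j(t)$, locally uniformly in $t$. Consequently $\Lambda_j$ is
$C^1$ on $\rr$ and $\Lambda_j'(t)=w_j(t)$.
\end{proposition}

\begin{proof}
Compactly supported functions are dense in $L^*[t,\infty)$, so
\eqref{eq:minmax} gives $\Lambda_j(t,\ell)\downarrow\Lambda_j(t)$ for each $t$.
Fix $m\ge 1$, and let $|t|\le m$ and $m+1\le R<\ell\le\infty$. By
\eqref{eq:minmax}, $\Lambda_j(t,\ell)$ lies in the compact interval
$J=[\Lambda_j(-m),\Lambda_j(m,m+1)]$. By Theorem \ref{thm:form} the normalized
eigenfunction $f$ satisfies $\|f\|_*^2\le C'$, with $C'$ independent of $t$ and
$\ell$. Thus $1-C'/R\le\int_t^Rf^2\le1$.

The function $I_R(t,\lambda)=\int_t^R\phi(x;t,\lambda)^2dx$ is continuous, and
$I_R\ge I_{m+1}\ge\delta$ on $[-m,m]\times J$ for some $\delta>0$. Since
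$f^2=w_j\phi^2$ on $[t,R]$, we get
\begin{equation}\label{eq:tail}
0\le\frac{1}{I_R(t,\Lambda_j(t,\ell))}-w_j(t,\ell)\le\frac{C'}{\delta R}.
\end{equation}
In particular $w_j\le1/\delta$. By Lemma \ref{lem:endpoint} the functions
$\Lambda_j(\cdot,\ell)$, $\ell<\infty$, are uniformly Lipschitz on $[-m,m]$, so
they converge uniformly there. Comparing \eqref{eq:tail} for finite and infinite
$\ell$ then gives
\[
\limsup_{\ell\to\infty}\ \sup_{|t|\le m}|w_j(t,\ell)-w_j(t)|
\le\frac{C'}{\delta R},
\]
and $R$ is arbitrary. So the $C^1$ functions $\Lambda_j(\cdot,\ell)$ converge
locally uniformly together with their derivatives, which gives the last claim.
\end{proof}

This proves parts (a) and (b) of Theorem \ref{thm:main}.

\section{The shift of a single weight}\label{sec:shift}

From now on $t=0$. In this section $q$ is any continuous function. Fix
$\lambda,c\in\rr$, let $\phi=\phi(\cdot\,;0,\lambda)$, and define
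\begin{equation}\label{eq:transform}
D(x)=1+c\int_0^x\phi^2,\qquad u=\frac{D'}{D},\qquad
\psi=\frac{\phi}{D},\qquad \tilde q=q-2u,
\end{equation}
for those $x\ge0$ at which the monotone function $D$ is positive. Then
$D\in C^2$, $u\in C^1$, and
\begin{equation}\label{eq:u}
u=c\phi\psi,\qquad u'+u^2=D''/D=2c\phi'\psi .
\end{equation}
A tilde marks a quantity computed from $\tilde q$ in place of $q$.

\begin{lemma}\label{lem:shift}
\begin{enumerate}
\item[(i)] We have $\tilde\phi(\cdot\,;0,\lambda)=\psi$. In particular this
solution has the same zeros as $\phi$.
\item[(ii)] Suppose that $\lambda=\Lambda_j(0,\ell)$ for some $\ell<\infty$, so
that $D(\ell)=(w_j+c)/w_j$. If $w_j+c>0$, then on the interval $(0,\ell)$
\[
\tilde\Lambda_i=\Lambda_i\ \text{ for all } i,\qquad
\tilde w_i=w_i\ \text{ for } i\ne j,\qquad
\tilde w_j=w_j+c,\qquad \tilde v_j=v_j/D(\ell).
\]
In particular $\tilde w_j\tilde v_j=w_jv_j$.
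\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $g=1/D$ we have $g'=-ug$ and $g''=(u^2-u')g$. By \eqref{eq:rules} and
\eqref{eq:u},
\[
(H_{\tilde q}-\lambda)\psi=g\,\big(2u\phi'-(u'+u^2)\phi\big)=0 .
\]
Also $\psi(0)=0$ and $\psi'(0)=1$.

(ii) Take any $\mu\in\rr$, and let $y=\phi(\cdot\,;0,\mu)$ and
$K(x)=\int_0^x\phi y$. By \eqref{eq:wronskian},
$(\lambda-\mu)K=\phi y'-\phi'y$. So \eqref{eq:rules} and part (i) give
\[
(H_{\tilde q}-\mu)(K\psi)
=(\phi y'-\phi'y)\psi-2\phi y\psi'-(\phi y)'\psi=-2(\phi\psi)'y .
\]
On the other hand $(H_{\tilde q}-\mu)y=-2u'y=-2c(\phi\psi)'y$. Therefore
$\tilde y=y-cK\psi$ solves $H_{\tilde q}\tilde y=\mu\tilde y$, and its initial
values show that $\tilde y=\tilde\phi(\cdot\,;0,\mu)$. As $\psi(\ell)=0$, we
have $\tilde y(\ell)=y(\ell)$ for every $\mu$. Hence the two spectra coincide.

Expanding the square gives $\tilde y^2=y^2-(cK^2/D)'$. For $\mu=\Lambda_i$ this
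integrates to
\[
\frac1{\tilde w_i}=\frac1{w_i}-\frac{cK(\ell)^2}{D(\ell)} .
\]
If $i\neq j$, then $K(\ell)=0$ by orthogonality. If $i=j$, then $K(\ell)=1/w_j$
and the right side is $1/(w_j+c)$. Finally
$\psi'(\ell)=\phi'(\ell)/D(\ell)$ and $\tilde w_j=D(\ell)w_j$, so
$\tilde v_j=v_j/D(\ell)$.
\end{proof}

\section{The law of the derivatives}\label{sec:law}

Return to $q=x^2/2+\sigma b$ and fix $j\le k$. For the interval $(0,\ell)$
write $w_\ell=w_j(0,\ell)$, $v_\ell=v_j(0,\ell)$ and $a_\ell=w_\ell v_\ell$, and
let
\[
Z_\ell=\Big(\big(\Lambda_i(0,\ell)\big)_{i\le k},\
\big(w_i(0,\ell)\big)_{i\le k,\ i\ne j}\Big),\qquad
Y_\ell=(\ell,a_\ell,Z_\ell).
\]
Thus $Y_\ell$ collects the quantities that Lemma \ref{lem:shift}(ii) leaves
unchanged. All of these are Borel functions of $(q,\ell)$, because
$\Lambda_i(0,\ell)$ is continuous in $\ell$ and, by \eqref{eq:minmax}, upper
semicontinuous in $q$. For $a\ge0$ let $\gamma_a$ be the probability density
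\[
\gamma_a(r)=C_a\,r^{\beta/2-1}
\exp\Big(-\frac\beta2\Big(r+\frac ar\Big)\Big)\quad\text{for } r>0,
\qquad \gamma_a(r)=0\quad\text{for } r\le0 .
\]
The Gamma density in Theorem \ref{thm:main} is $\gamma_0$.

Fix deterministic $\lambda,c\in\rr$. The processes in \eqref{eq:transform} are
then adapted to $(b(x))_{x\ge0}$. Let $\tau=\tau_\lambda$ be the $j$th positive
zero of $\phi$, with $\tau=\infty$ if there is none. This is a stopping time,
and $\Lambda_j(0,\tau)=\lambda$ when it is finite, by \eqref{eq:sturm}. For
$m\ge2$ put
\[
\theta_m=\tau\wedge m\wedge
\inf\{x\ge0:\ D(x)\le1/m\ \text{ or }\ |u'(x)|\ge m\}.
\]
Since $D(\tau)=(w_\tau+c)/w_\tau$, the events $\{\theta_m=\tau\}$ increase to
\[
A=\{\tau<\infty,\ w_\tau+c>0\}.
\]
On each interval $[0,\theta_m]$, and hence up to time $\tau$ on $A$, define
\[
M(x)=\exp\Big(\sqrt\beta\int_0^xu'\,db-\frac\beta2\int_0^x(u')^2\Big).
\]

\begin{lemma}\label{lem:density}
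Almost surely on $A$,
\[
D(\tau)M(\tau)=\frac{\gamma_{a_\tau}(w_\tau+c)}{\gamma_{a_\tau}(w_\tau)} .
\]
\end{lemma}

\begin{proof}
Let $d\xi=\sigma\,db+(x-\lambda)\,dx$. In It\^o form, the equations
$H_q\phi=\lambda\phi$ and $H_{\tilde q}\psi=\lambda\psi$ read
$d\phi'=\phi\,d\xi$ and $d\psi'=\psi\,(d\xi-2u'dx)$. The product rule and
\eqref{eq:u} give, up to each $\theta_m$,
\begin{align*}
d(c\phi'\psi')
&=c(\phi\psi)'\,d\xi-2c\phi'\psi\,u'\,dx+\sigma^2c\phi\psi\,dx\\
&=u'\,d\xi-(u'+u^2)u'\,dx+\sigma^2u\,dx .
\end{align*}
Integrate over $[0,\tau]$. As $u(0)=u(\tau)=0$, we have $\int_0^\tau u^2u'=0$
and $\int_0^\tau(x-\lambda)u'=-\int_0^\tau u=-\log D(\tau)$. Hence
\[
\sigma\int_0^\tau u'\,db-\int_0^\tau(u')^2
=\frac{c\,\phi'(\tau)^2}{D(\tau)}-c+(1-\sigma^2)\log D(\tau).
\]
The left side is $\frac2\beta\log M(\tau)$. The first term on the right equals
$cv_\tau/(w_\tau+c)=a_\tau/w_\tau-a_\tau/(w_\tau+c)$. Since
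$\beta\sigma^2/2=2$, we conclude that
\[
M(\tau)=D(\tau)^{\beta/2-2}
\exp\Big(-\frac\beta2\Big(c+\frac{a_\tau}{w_\tau+c}-\frac{a_\tau}{w_\tau}\Big)\Big).
\]
Multiplying by $D(\tau)=(w_\tau+c)/w_\tau$ gives the claim.
\end{proof}

This identity determines the law of the weight on an interval of random length.

\begin{proposition}\label{prop:finite}
Let $n\ge1$, and let $\ell$ be uniform on $[n,n+1]$ and independent of $b$.
Given $Y_\ell$, the weight $w_\ell$ has conditional density $\gamma_{a_\ell}$.
\end{proposition}

\begin{proof}
\emph{Change of measure.} Fix $\lambda$, $c$ and a Borel function $G\ge0$.
Consider the path functional $\Phi(q)=G(Y_\tau,w_\tau)/v_\tau$, with $\Phi(q)=0$
if $\tau=\infty$. It depends only on the path up to time $\tau$.

We have $\theta_m\le m$ and $|u'|\le m$ on $[0,\theta_m]$. By Girsanov's
theorem, $b-\sqrt\beta\,u(\cdot\wedge\theta_m)$ is a Brownian motion on
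$[0,\infty)$ under the probability measure $M(\theta_m)\,d\PP$. As
$\sigma\sqrt\beta=2$, the path $q_m=q-2u(\cdot\wedge\theta_m)$ satisfies
\[
\E\,\Phi(q)=\E\big[\Phi(q_m)M(\theta_m)\big]
\ge\E\big[\Phi(q_m)M(\tau);\ \theta_m=\tau\big].
\]
On $\{\theta_m=\tau\}$ we have $q_m=\tilde q$ on $[0,\tau]$. By Lemma
\ref{lem:shift} the path $q_m$ then has the same $\tau$ and the same $Y_\tau$ as
$q$, and $\Phi(q_m)=G(Y_\tau,w_\tau+c)\,D(\tau)/v_\tau$. Monotone convergence
and Lemma \ref{lem:density} give
\begin{equation}\label{eq:fixed}
\E\Big[\frac{G(Y_\tau,w_\tau)}{v_\tau};\ \tau<\infty\Big]\ge
\E\Big[\frac{G(Y_\tau,w_\tau+c)}{v_\tau}\,
\frac{\gamma_{a_\tau}(w_\tau+c)}{\gamma_{a_\tau}(w_\tau)};\ \tau<\infty\Big].
\end{equation}
On the right we have replaced $A$ by $\{\tau<\infty\}$, since the ratio vanishes
when $w_\tau+c\le0$.

\emph{Integration over $\lambda$.} By Lemma \ref{lem:endpoint}, for each path
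the map $s\mapsto\Lambda_j(0,s)$ is $C^1$ on $(0,\infty)$ with derivative
$-v_s<0$. By \eqref{eq:sturm} its range is $\{\lambda:\tau_\lambda<\infty\}$ and
its inverse is $\lambda\mapsto\tau_\lambda$. So the substitution
$s=\tau_\lambda$ turns $d\lambda/v_{\tau_\lambda}$ into $ds$. Integrating
\eqref{eq:fixed} over $\lambda\in\rr$ and using Tonelli's theorem, we get
\begin{equation}\label{eq:averaged}
\int_0^\infty\E\,G(Y_s,w_s)\,ds\ge
\int_0^\infty\E\Big[G(Y_s,w_s+c)\,
\frac{\gamma_{a_s}(w_s+c)}{\gamma_{a_s}(w_s)}\Big]\,ds .
\end{equation}

\emph{Integration over $c$.} Let $F$ be Borel with $0\le F\le1$. For each $c$
apply \eqref{eq:averaged} to
\[
G\big((s,a,z),w\big)=\mathbf 1_{[n,n+1]}(s)\,F\big((s,a,z),w\big)\,\gamma_a(w-c).
\]
On the right of \eqref{eq:averaged} the last factor becomes $\gamma_{a_s}(w_s)$
and cancels the denominator. On the left it has integral one with respect to
$c$. Integrating over $c\in\rr$ therefore gives
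\[
\E\,F(Y_\ell,w_\ell)\ge\E\int_0^\infty F(Y_\ell,r)\,\gamma_{a_\ell}(r)\,dr .
\]
The same inequality for $1-F$ shows that equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By stationarity we may take $t=0$. Let $\ell=n+U$, where $U$ is uniform on
$[0,1]$ and independent of $b$, and let $n\to\infty$. By Proposition
\ref{prop:limit}, $(Z_\ell,w_\ell)\to(Z_\infty,\Lambda_j'(0))$ almost surely,
where $Z_\infty$ consists of $\Lambda_1(0),\dots,\Lambda_k(0)$ and the
derivatives $\Lambda_i'(0)$ with $i\le k$, $i\ne j$. By Lemma
\ref{lem:endpoint} and Proposition \ref{prop:limit},
\[
\E[v_\ell\mid b]=\int_n^{n+1}v_s\,ds
=\Lambda_j(0,n)-\Lambda_j(0,n+1)\longrightarrow0\qquad\text{almost surely}.
\]
So $v_\ell\to0$ in probability, and hence $a_\ell=w_\ell v_\ell\to0$ in
probability.

Let $F$ be bounded and continuous. The function
$(z,a)\mapsto\int F(z,r)\gamma_a(r)\,dr$ is bounded, and by dominated
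convergence it is continuous for $a\ge0$. Proposition \ref{prop:finite} thus
gives
\[
\E\,F(Z_\infty,\Lambda_j'(0))
=\lim_{n\to\infty}\E\int_0^\infty F(Z_\ell,r)\,\gamma_{a_\ell}(r)\,dr
=\E\int_0^\infty F(Z_\infty,r)\,\gamma_0(r)\,dr .
\]
Hence $\Lambda_j'(0)$ has density $\gamma_0$ and is independent of $Z_\infty$.
This holds for every $j\le k$. Splitting off the derivatives one at a time, we
find that $\Lambda_1'(0),\dots,\Lambda_k'(0)$ and $\mathcal G^{(k)}_0$ are
mutually independent.
\end{proof}

\end{document}
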